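\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent{\it Step #1: #2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Boundary homogenization for degenerate equations]{Homogenization of the boundary value for the $p$-Laplacian and degenerate quasilinear equations}
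\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove homogenization of the Dirichlet problem with rapidly oscillating boundary data for the $p$-Laplacian, for every $1<p<\infty$ and in every dimension. The boundary is only $C^1$, and the geometric hypothesis is that the boundary points with any given rational normal carry no $p$-harmonic measure. For $p=2$ this is the irrational direction dense condition (IDDC) of Kim, Lee and Shahgholian. The hypothesis is necessary in convex domains, and for $p\neq2$ it cannot be replaced by IDDC. We then treat degenerate monotone operators with measurable periodic coefficients, whose effective boundary data may be discontinuous, and we obtain a power rate of convergence in uniformly convex domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the limit, as $\e\to0$, of the nonlinear Dirichlet problem
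\begin{equation}\tag{$L_\e$}\label{eq:Le}
\begin{cases}
-\nabla\cdot A\left(\frac x\e,\nabla u_\e\right)=0&\text{in }\Omega,\\
u_\e(x)=g\left(x,\frac x\e\right)&\text{on }\Gamma.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^n$ ($n\ge2$) is a bounded $C^1$-domain with boundary $\Gamma$ and inward normal $\nu(z)$, and $g\in C(\Gamma\times\T^n)$. The operator $A(y,\xi)$ is periodic and measurable in $y$, and monotone and positively homogeneous of degree $p-1$ in $\xi$; see \eqref{eq:A1}--\eqref{eq:A2}. The main example is the $p$-Laplacian, $A=|\xi|^{p-2}\xi$.

For linear systems, the problem goes back to \cite{BLP}. It was solved in uniformly convex domains, with a power rate, by G\'erard-Varet and Masmoudi \cite{GM}. Kim, Lee and Shahgholian \cite{KLS} asked which geometry is really needed. They showed that it suffices for the sets
\[
\Gamma_\nu:=\{z\in\Gamma:\nu(z)=\nu\},\qquad \nu\text{ rational},
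\]
to have zero surface measure, a condition they call IDDC. Their proof writes $u_\e$ as a Poisson integral. Our purpose is to answer the same question when there is no such formula.

Three difficulties appear. First, the difference of two solutions satisfies only a degenerate equation, for which no Harnack inequality or strong comparison principle is available in general. One therefore cannot compare $u_\e$ with a boundary layer corrector by the usual barriers. Second, the effective boundary value is not an average of $g$, even for the $p$-Laplacian, as Wolff \cite{W} discovered. Third, solutions can see boundary sets of zero surface measure.

The effective boundary value comes from the half-space problem
\begin{equation}\label{eq:half}
-\nabla\cdot A(y,\nabla w)=0\ \text{ in }H(\nu,s):=\{y\cdot\nu>s\},\qquad w=\phi\ \text{ on }\p H(\nu,s),
\end{equation}
where $\phi\in C(\T^n)$. We show that \eqref{eq:half} has a unique bounded solution, and that it tends to a constant $\mu(\nu,s;\phi)$ as $y\cdot\nu\to\infty$. If $\nu$ is irrational, this constant does not depend on $s$. Set
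\[
I(\nu;\phi):=\{\mu(\nu,s;\phi):s\in\R\},\qquad I(z):=I(\nu(z);g(z,\cdot)).
\]
Thus $I(z)$ is a compact interval, which reduces to one point when $\nu(z)$ is irrational.

We begin with the $p$-Laplacian. In this case there is a natural choice $\ov g(z)\in I(z)$, given by \eqref{eq:gov}, which is continuous on all of $\Gamma$. We write $\omega_p$ for $p$-harmonic measure.

\begin{theorem}\label{thm:plap}
Let $A=|\xi|^{p-2}\xi$ with $1<p<\infty$, and suppose that
\begin{equation}\label{eq:piddc}
\omega_p(\Gamma_\nu)=0\quad\text{for every rational direction }\nu.
\end{equation}
Then the solutions $u_\e$ of \eqref{eq:Le} converge locally uniformly in $\Omega$ to the $p$-harmonic function $\ov u\in C(\ov\Omega)$ with $\ov u=\ov g$ on $\Gamma$.
\end{theorem}

For $p=2$, condition \eqref{eq:piddc} is IDDC, by Dahlberg's theorem \cite{D}. The next result shows that $p$-harmonic measure is the right replacement for surface measure.

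\begin{theorem}\label{thm:sharp}
Let $A=|\xi|^{p-2}\xi$.
\begin{enumerate}[(i)]
\item If $\Omega$ is convex, then IDDC, condition \eqref{eq:piddc}, and the validity of the conclusion of Theorem \ref{thm:plap} for all $g$ are equivalent.
\item For every $p\neq2$ there are a bounded $C^\infty$-domain in $\R^2$ satisfying IDDC and a smooth $g$ for which $u_\e$ has no limit as $\e\to0$.
\end{enumerate}
\end{theorem}

For a general operator the effective data can be discontinuous at rational normals \cite{FZ}. With $\ov A$ the usual effective operator, we therefore pose the limit problem for bounded $\ov u$ as
\begin{equation}\tag{$\ov L$}\label{eq:Lov}
\begin{cases}
-\nabla\cdot\ov A(\nabla\ov u)=0\quad\text{in }\Omega,\\
\text{all cluster values of $\ov u$ at $z$ lie in $I(z)$, for each }z\in\Gamma.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:gen}
Let $A$ satisfy \eqref{eq:A1}--\eqref{eq:A2}. Suppose that either
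\begin{enumerate}[(a)]
\item $\Gamma_\nu$ has zero $p$-capacity for every rational $\nu$, or
\item $n=2$ and $\Gamma_\nu$ is finite for every rational $\nu$.
\end{enumerate}
Then \eqref{eq:Lov} has exactly one bounded solution $\ov u$, and $u_\e\to\ov u$ locally uniformly in $\Omega$.
\end{theorem}

Finally, we have a nonlinear counterpart of the theorem of \cite{GM}.

\begin{theorem}\label{thm:rate}
Let $\Omega$ be a uniformly convex $C^2$-domain and let $g$ be Lipschitz. Suppose that $A$ is the $p$-Laplacian with $1<p<\infty$, or that $A$ satisfies \eqref{eq:A1}--\eqref{eq:A2} with $1<p<n$. Then there are $\gamma>0$ and $C$, independent of $\e$, such that
\[
\|u_\e-\ov u\|_{L^p(\Omega)}\le C\e^\gamma .
\]
\end{theorem}

\begin{remark}
All the sets $\Gamma_\nu$ with $\nu$ rational are finite if $\Omega$ is strictly convex. By Sard's theorem, the same holds for almost every rotation of any $C^2$-domain. In such domains we obtain homogenization for the $p$-Laplacian with no restriction on $p$ and $n$, and for every $A$ when $p\le n$ or $n=2$.
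\end{remark}

\begin{remark}
We do not settle the case of a general $A$ with $p>n\ge3$. There we prove that every limit of $u_\e$ solves \eqref{eq:Lov} (Proposition \ref{prop:limit}), but not that this solution is unique. We make no claim that \eqref{eq:piddc} is necessary in all non-convex domains, or that $\gamma$ is optimal. In contrast with \cite{GM,KLS}, our equations are scalar.
\end{remark}

The linear theory has been developed further in \cite{P,AKMP,SZ1,SZ2,Z}. Fully nonlinear, uniformly elliptic equations in non-divergence form were treated by Barles and Mironescu \cite{BM}, Feldman \cite{F}, and Feldman and Kim \cite{FK}. From \cite{F} we take the general plan of combining a local analysis at irrational normals with a comparison principle that ignores an exceptional set. The closest earlier work is that of Feldman and Zhang \cite{FZ}. They studied the half-space problem for uniformly elliptic nonlinear operators in divergence form, which belong to our class with $p=2$, and they pointed out that the corresponding problem \eqref{eq:Le} in bounded domains had not been studied. The second cell problem of Subsection \ref{sub:normal} originates in \cite{CK,FK,FZ}. The example in Theorem \ref{thm:sharp}(ii) uses the periodic $p$-harmonic function of Wolff \cite{W} and Lewis \cite{L}, and the lacunary product technique of \cite{W,LMW}.

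Our substitute for barriers is an energy estimate on the set where two solutions differ by a definite amount (Lemma \ref{lem:energy}). In a slab, it first shows that the influence of a distant boundary is small on average. Almost periodicity then turns this into a pointwise statement.

Section \ref{sec:not} fixes the notation and recalls standard estimates. Section \ref{sec:comp} contains the comparison estimates, and Section \ref{sec:layer} the analysis of boundary layers. The theorems are proved in Section \ref{sec:hom}.

\section{Notation and Terminology}\label{sec:not}

We write $\T^n=\R^n/\Z^n$. Given a direction $\nu$ and a level $s$, we use coordinates $y=(y',t)$, where $y'$ is the projection of $y$ onto $\nu^\perp$ and $t=y\cdot\nu-s$. The cluster values of $u$ at a boundary point $z$ are the limits of $u(x_j)$ along interior sequences $x_j\to z$. An inequality for $u$ on a boundary refers to all its cluster values.

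\begin{definition}
A direction $\nu\in\Ss^{n-1}$ is \emph{rational} if it is parallel to a vector of $\Z^n$, and \emph{irrational} otherwise. It is \emph{$(\tau,L)$-recurrent} if every point of $\nu^\perp$ lies within distance $L$ of some $k\in\Z^n$ with $|k\cdot\nu|\le\tau$.
\end{definition}

The image of $\nu^\perp$ in $\T^n$ is totally bounded. Hence, for each $\tau>0$, every $\nu$ is $(\tau,L)$-recurrent for some $L$. The direction $k/|k|$ is $(0,n|k|)$-recurrent, because the lattice vectors $k_ie_j-k_je_i$ span $k^\perp$. If $\nu$ is irrational, then $\{k\cdot\nu:k\in\Z^n\}$ is dense in $\R$.

Fix $1<p<\infty$, $\lambda>0$ and $\beta\ge p$. The map $A:\T^n\times\R^n\to\R^n$ is measurable in $y$, continuous in $\xi$, and satisfies
\begin{gather}
A(y,a\xi)=a^{p-1}A(y,\xi)\quad(a\ge0),\qquad |A(y,\xi)|\le\lambda^{-1}|\xi|^{p-1},\label{eq:A1}\\
M(\xi,\xi'):=(A(y,\xi)-A(y,\xi'))\cdot(\xi-\xi')\ge\lambda(|\xi|+|\xi'|)^{p-\beta}|\xi-\xi'|^\beta.\label{eq:A2}
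\end{gather}
For the $p$-Laplacian one takes $\beta=\max\{2,p\}$. With $\kappa=\beta/p-1$, \eqref{eq:A2} gives
\begin{equation}\label{eq:mono}
|\xi-\xi'|^p\le\theta(|\xi|+|\xi'|)^p+\lambda^{-1}\theta^{-\kappa}M(\xi,\xi')\qquad(0<\theta\le1).
\end{equation}
Constants and exponents $C,c,N,\alpha,\gamma$ depend only on $n,p,\lambda,\beta$, except that $C$ and $c$ may also depend on a given bounded domain.

Let $\chi_\xi\in W^{1,p}(\T^n)$ be the mean zero solution of $\nabla\cdot A(y,\xi+\nabla\chi_\xi)=0$. Put
\[
P_\xi=\xi+\nabla\chi_\xi,\qquad \ov A(\xi)=\int_{\T^n}A(y,P_\xi)\,dy .
\]
Then $\|P_\xi\|_{L^p}\le C|\xi|$ and $(\ov A(\xi)-\ov A(\xi'))\cdot(\xi-\xi')=\int_{\T^n}M(P_\xi,P_{\xi'})$. By H\"older's inequality, it follows that $\xi\mapsto P_\xi$ is continuous into $L^p$ and that $\ov A$ satisfies \eqref{eq:A1}--\eqref{eq:A2} with a smaller $\lambda$.

Solutions are always continuous weak solutions. If $u$ is a solution, so is $au+b$ for $a\ge0$. Also, $-u$ solves the equation for $-A(y,-\xi)$, which has the same structure, so every one-sided estimate has a counterpart on the other side. We use the following standard facts \cite{HKM,MZ}, none of which requires $A$ to be odd.

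\begin{enumerate}[(R1)]
\item In a bounded Lipschitz domain, the Dirichlet problem with continuous data has a unique solution continuous up to the boundary, and the comparison principle holds. Solutions satisfy Harnack's inequality and $\osc_{B_\rho}u\le C(\rho/r)^\alpha\osc_{B_r}u$. Locally uniform limits of solutions are solutions. If $0\le u\le1$, then
\begin{equation}\label{eq:cacc}
\int|\nabla u|^p\eta^p\le C\int|\nabla\eta|^p
\end{equation}
for every bounded, compactly supported $0\le\eta\in W^{1,p}$.

\item Let $D\cap B_r(z)$ be the region above a $1$-Lipschitz graph through $z$, and let $u\le1$ be a solution there. Suppose that $u\le0$ on the graph, or that $u_+\in W^{1,p}$ has zero trace on it. Then $u(x)\le C(|x-z|/r)^\alpha$.
\end{enumerate}

Letting $r\to\infty$ in (R2) gives the maximum principle for bounded solutions in a half-space. After decreasing $\alpha$, (R2) also shows the following. If $0\le u\le1$, $r=1$, and $u$ is within $\sigma$ of a $1$-Lipschitz function $\phi$ on the graph, then
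\begin{equation}\label{eq:bdry}
|u(x)-\phi(z)|\le\sigma+C|x-z|^\alpha .
\end{equation}
We need one more consequence.
\begin{enumerate}[(R3)]
\item Let $u\le1$ be a solution in $D\cap\{\rho<|x-z|<r\}$ with $u\le0$ on the graph. Then $u\le C(\rho/r)^\alpha$ on $D\cap\{|x-z|=\sqrt{\rho r}\}$.
\end{enumerate}
Indeed, by (R2) and Harnack's inequality, the supremum of $u_+$ drops by a fixed factor whenever the annulus is shrunk by a factor $2$ at both ends.

For $h\in C(\Gamma)$, let $\mathcal Hh$ be its $p$-harmonic extension to $\Omega$. The \emph{$p$-harmonic measure} of a compact set $K\subset\Gamma$ is the function
\[
\omega_p(K)=\inf\{\mathcal Hh:h\in C(\Gamma),\ h\ge1_K\}=\lim_{j\to\infty}\mathcal H\big[(1-j\dist(\cdot,K))_+\big].
\]
It is $p$-harmonic and vanishes continuously on $\Gamma\setminus K$. Call $K$ \emph{porous} if every small surface ball contains a surface ball of comparable radius that misses $K$. Porous sets, and in particular finite sets, are null (compare \cite{M}). To see this, note that (R2) and Harnack's inequality give $\omega_p(K)\le(1-c)\sup\omega_p(K)$ everywhere in $\Omega$.

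\section{Comparison of Solutions}\label{sec:comp}

\subsection{An Energy Estimate}

The solutions we compare have rough boundary values, and their energy may be infinite. The following estimate does not involve that energy.

\begin{lemma}\label{lem:energy}
Let $u,v$ be solutions of the same equation in a bounded open set $D$, with values in $[0,1]$. Let $\zeta\ge0$ be Lipschitz, and suppose that $u-v\le\zeta$ on $\p D$. Then for $0<\delta<1$,
\[
\int_D|\nabla(u-v-\zeta-\delta)_+|^p\le C\delta^{-N_0}\int_{\{u-v>\zeta\}}|\nabla\zeta|^p ,
\]
where $C$ and $N_0$ do not depend on $D$.
\end{lemma}

\begin{proof}
Put $\vp=u-v-\zeta$ and $E_\ell=\{\vp>\ell\}$, so that $E_\ell\Subset D$ for $\ell>0$. Let
\[
Y(\ell)=\int_{E_\ell}(|\nabla u|+|\nabla v|)^p<\infty,\qquad Z=\int_{E_0}|\nabla\zeta|^p .
\]
Testing both equations with $(\vp-\ell)_+$ gives $\int_{E_\ell}M(\nabla u,\nabla v)\le CY(\ell)^{1-1/p}Z^{1/p}$. By \eqref{eq:mono} and Young's inequality,
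\begin{equation}\label{eq:e1}
\int_{E_\ell}|\nabla\vp|^p\le C\theta Y(\ell)+C\theta^{-N}Z\qquad(0<\theta\le1).
\end{equation}
On the other hand, \eqref{eq:cacc} with $\eta=(\vp-\ell)_+$ gives
\[
\tau^pY(\ell+\tau)\le C\int_{E_\ell}|\nabla\vp|^p .
\]
Put $N_0=p(N+1)$, and take $\theta$ to be a small multiple of $\tau^p$. We obtain
\[
Y(\ell+\tau)\le2^{-N_0-1}Y(\ell)+C\tau^{-N_0}Z\qquad(0<\tau\le1).
\]
Iterate this along the levels $\ell_k=(1+2^{-k})\delta/2$. Since $Y(\ell_k)\le Y(\delta/2)<\infty$, the result is $Y(\delta)\le C\delta^{-N_0}Z$. Now use \eqref{eq:e1} with $\ell=\delta$ and $\theta=1$.
\end{proof}

Our first application is a Phragm\'en--Lindel\"of estimate in slabs.

\begin{lemma}\label{lem:slab}
Let $h\ge2$, $0<\delta<1$, $\sigma\ge0$ and $R\ge(h/\delta)^{N}$, with $N$ large. Let $u,v$ be solutions in $\{|y'|<R,\ 0<t<h\}$ with values in $[0,1]$, such that $u-v\le\sigma$ on the top and the bottom. Then
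\[
(u-v)(0,t)\le\sigma+C\delta\qquad(\delta\le t\le h-\delta).
\]
In particular, the comparison principle holds for bounded solutions in an infinite slab.
\end{lemma}

\begin{proof}
For $0\le k\le n+1$, put
\[
R_k=R-\frac{kR}{2n+2},\qquad E_k=\{u-v>\sigma+2k\delta,\ |y'|<R_k\}.
\]
Let $\zeta_k(y')\ge0$ vanish for $|y'|\le R_{k+1}$ and equal $1$ for $|y'|\ge R_k$, with $|\nabla\zeta_k|\le C/R$. Apply Lemma \ref{lem:energy} with $\zeta=\sigma+2k\delta+\zeta_k$, noting that $\{u-v>\zeta\}\subset E_k$. Poincar\'e's inequality in the variable $t$ gives
\[
\delta^p|E_{k+1}|\le Ch^p\delta^{-N_0}R^{-p}|E_k| .
\]
Since $p>1$, this yields $|E_{k+1}|\le R^{-1}|E_k|$ when $N$ is large. Hence $|E_{n+1}|\le C/R$.

Suppose the conclusion failed with a large constant. By the interior H\"older estimate, $E_{n+1}$ would then contain a ball of radius $c\delta^{1+1/\alpha}$. This is impossible for large $N$. The last assertion follows by letting $\delta\to0$.
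\end{proof}

The second application removes null sets. For sets of zero capacity, results of this kind are due to \cite{BBS}; see also \cite{BBM}.

\begin{lemma}\label{lem:null}
Let $K\subset\Gamma$ be compact with $\omega_p(K)=0$, and let $B$ be a ball centered at $z\in\Gamma$. Let $u$ be bounded and $p$-harmonic in $\Omega\cap B$, with $u\le b$ on $(\Gamma\cap B)\setminus K$. Then $\limsup_{x\to z}u(x)\le b$.
\end{lemma}

\begin{proof}
We may assume that $B$ is small and that $u$ and $b$ lie in $[0,1]$. Let $v_j=\mathcal H[(1-j\dist(\cdot,K))_+]$, so that $v_j=1$ on $K$ and $v_j\to0$ in $\Omega$. Let $\zeta_0\ge0$ be Lipschitz, vanishing on $\frac12B$ and equal to $1$ on $\p B$.

By Lemma \ref{lem:energy}, the functions $(u-v_j-b-\zeta_0-\delta)_+$ are bounded in $W_0^{1,p}(\Omega\cap B)$. Their limit $(u-b-\zeta_0-\delta)_+$ therefore belongs to this space. Thus $(u-b-\delta)_+$ has finite energy and zero trace near $z$. Apply (R2) and let $\delta\to0$.
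\end{proof}

\subsection{Interior Homogenization}

Qualitative interior homogenization of monotone operators is classical; see \cite{CDD}. We need a version with a rate. The proof combines Tartar's oscillating test functions with a commutator estimate of the type used in \cite{CET}.

\begin{lemma}\label{lem:int}
Let $D$ be a bounded open set, $0<\rho\le1$ and $y_0\in\R^n$. In the $\rho$-neighborhood of $D$, let $w$ and $v$ take values in $[0,1]$ and solve
\[
\nabla\cdot A(y_0+x/\e,\nabla w)=0,\qquad \nabla\cdot\ov A(\nabla v)=0 .
\]
Then
\[
\sup_D|w-v|\le\sup_{\p D}|w-v|+C\rho^{-N}\e^\gamma ,
\]
where $C$ depends on $D$ only through a bound for its diameter. In particular, as $\e\to0$, every locally uniform limit of bounded solutions of the first equation solves the second.
\end{lemma}

\begin{proof}
We may assume that $y_0=0$ and $\ell:=\sqrt\e\le\rho/4$. We write $\lesssim$ for inequalities that hold up to a factor $C\rho^{-N}$. By (R1), the $C^\alpha$ and $W^{1,p}$ norms of $w$ and $v$ on the $\rho/2$-neighborhood of $D$ are $\lesssim1$. Let $\av{f}$ denote the convolution of $f$ with a standard mollifier supported in $B_\ell$.

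Put $F=A(x/\e,\nabla w)$. For fixed $\xi\in\R^n$, put $P=P_\xi(x/\e)$ and $G=A(x/\e,P)$. Then
\[
M(\nabla w,P)=(F-\ov A(\xi))\cdot(\nabla w-\xi)-(G-\ov A(\xi))\cdot(\nabla w-\xi)-(F-G)\cdot(P-\xi).
\]
Here $F-G$ is divergence free and $P-\xi=\e\nabla[\chi_\xi(x/\e)]$. Moreover, $G-\ov A(\xi)=\e\nabla\cdot[S(x/\e)]$ for a periodic skew-symmetric matrix $S$ with $\|S\|_{L^{p'}(\T^n)}\le C|\xi|^{p-1}$. After an integration by parts, the convolutions of the last two terms are therefore bounded by $C(\e/\ell)E=C\ell E$, where
\[
E=|\xi|^p+\ell^{-n}\int_{B_\ell(x)}|\nabla w|^p .
\]
Likewise $|\av{P-\xi}|\le C\ell|\xi|$. Since $F\cdot\nabla w=\nabla\cdot(wF)$, the convolution of the first term equals
\[
(\av F-\ov A(\xi))\cdot(\nabla\av w-\xi)+\nabla\cdot X,\qquad X:=\av{wF}-\av w\av F .
\]
By the H\"older continuity of $w$, we have $\|X\|_{L^{p'}(D)}\lesssim\ell^\alpha$. Using \eqref{eq:mono} and Jensen's inequality, we obtain, for all $x\in D$ and $\xi\in\R^n$,
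\[
|\nabla\av w-\xi|^p\le C(\theta+\theta^{-\kappa}\ell)E+C\theta^{-\kappa}\Big[(\av F-\ov A(\xi))\cdot(\nabla\av w-\xi)+\nabla\cdot X\Big].
\]

Now take $\xi=\nabla v(x)$. Let $\sigma=\sup_{\p D}|\av w-v|$ and $\psi=(\pm(\av w-v)-\sigma)_+\in W_0^{1,p}(D)$. Multiply the last inequality by $\psi$ and integrate over $D$. The first term in the bracket contributes zero, because $\av F-\ov A(\nabla v)$ is divergence free. Hence
\[
\int_D\psi|\nabla\psi|^p\lesssim\theta+\theta^{-\kappa}\ell^\alpha .
\]
Choose $\theta=\ell^{\alpha/(1+\kappa)}$. Poincar\'e's inequality for $\psi^{1+1/p}$, followed by interpolation with the $C^\alpha$ bound, gives $\sup\psi\lesssim\e^\gamma$. Since $|\av w-w|\lesssim\ell^\alpha$, the estimate follows.

For the last assertion, let $u$ be such a limit, and let $v$ solve the effective equation in a ball with boundary values $u$. Applying the estimate in slightly smaller balls gives $u=v$.
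\end{proof}

\section{Boundary Layers}\label{sec:layer}

\subsection{The Half-Space Problem}

Call $\phi\in C(\T^n)$ \emph{normalized} if $0\le\phi\le1$ and $\phi$ is $1$-Lipschitz. Given $\nu$ and $0<\delta<\frac12$, we use the parameters
\begin{equation}\label{eq:par}
\tau=\delta^{1/\alpha},\qquad L\ge\frac1\delta\ \text{ such that $\nu$ is $(\tau,L)$-recurrent},\qquad T=L^N,\qquad R=L^{N^3},
\end{equation}
where $N$ is a large fixed exponent.

\begin{proposition}\label{prop:layer}
For each $\nu$, $s$ and normalized $\phi$, there is a number $\mu(\nu,s;\phi)$ with the following property. Take parameters as in \eqref{eq:par}, and $y_0\in\p H(\nu,s)$. Let $w$ be a solution of $\nabla\cdot A(y,\nabla w)=0$, with values in $[0,1]$, in
\[
\{|y'-y_0'|<2R,\ \psi(y')<t<2R\},
\]
where $\psi$ is $1$-Lipschitz and $|\psi|\le\tau$. If $|w-\phi|\le\sigma$ on the graph of $\psi$, then
\[
|w(y_0+T\nu)-\mu(\nu,s;\phi)|\le\sigma+C\delta .
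\]
\end{proposition}

\begin{proof}
Put $h=T^N$. Let $w_s^+$ and $w_s^-$ be the bounded solutions in the slab $\{s<y\cdot\nu<s+h\}$ which equal $\phi$ on the bottom, and equal $1$ and $0$, respectively, on the top. They exist by exhaustion and \eqref{eq:bdry}, and they are unique by Lemma \ref{lem:slab}. They satisfy $0\le w_s^-\le w_s^+\le1$.

\step{1}{The oscillation of $w_s^\pm$ on $\{t=T\}$ is at most $C\delta$.}

Suppose $|s-s'|\le\tau$. By \eqref{eq:bdry}, $|w_s^\pm-w_{s'}^\pm|\le C\tau^\alpha=C\delta$ on both faces of the common slab. By Lemma \ref{lem:slab}, the same bound holds throughout that slab. Uniqueness also gives
\[
w^\pm_{s+k\cdot\nu}(y+k)=w_s^\pm(y)\qquad(k\in\Z^n).
\]
Let $y,\tilde y\in\{t=T\}$. Choose $k\in\Z^n$ with $|k\cdot\nu|\le\tau$ and $|y+k-\tilde y|\le L$. Then
\[
|w_s^\pm(y)-w_s^\pm(\tilde y)|\le C\delta+|w_s^\pm(y+k)-w_s^\pm(\tilde y)|\le C\delta+C(L/T)^\alpha\le C\delta .
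\]

\step{2}{On $\{t=T\}$, both $w_s^+$ and $w_s^-$ take values in one interval $J$ of length $C\delta$.}

Apply Lemma \ref{lem:energy} in $\{|y'|<2h,\ 0<t<h\}$ with $\zeta=t/h+(|y'|/h-1)_+$. The function $\vp=(w_s^+-w_s^--\zeta-\delta)_+$ satisfies
\[
\int|\nabla\vp|^p\le C\delta^{-N_0}h^{n-p}.
\]
Suppose that $w_s^+-w_s^-\ge3\delta$ on all of $\{t=T\}$. Then $\vp\ge\delta$ on $\{|y'|<h,\ t=T\}$, while $\vp=0$ on $\{t=0\}$. Hence
\[
\int|\nabla\vp|^p\ge c\,\delta^pT^{1-p}h^{n-1}.
\]
The two bounds give $(h/T)^{p-1}\le C\delta^{-N_0-p}$, which is false for large $N$. So $w_s^+-w_s^-<3\delta$ at some point of $\{t=T\}$, and Step 1 proves the claim.

\step{3}{Definition of $\mu$.}

By exhaustion, \eqref{eq:half} has a solution $w_0$ with values in $[0,1]$. Lemma \ref{lem:slab} gives $w_s^-\le w_0\le w_s^+$. Thus $w_0$ takes values in $J$ on $\{t=T\}$, and by the maximum principle also on $\{t\ge T\}$. Since $\delta$ is arbitrary, $w_0$ converges uniformly to a constant as $t\to\infty$. We call this constant $\mu(\nu,s;\phi)$. It lies in $\ov J$ for every choice of the parameters.

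\step{4}{Local solutions.}

Let $w$ be as in the statement. By \eqref{eq:bdry}, $|w-w_s^\pm|\le\sigma+C\delta$ on $\{|y'-y_0'|<R,\ t=2\tau\}$. On $\{t=h\}$ we have $w_s^-\le w\le w_s^+$. Since $R=h^N$, Lemma \ref{lem:slab} applies between these two planes. At the point $y_0+T\nu$ it gives
\[
w_s^--\sigma-C\delta\le w\le w_s^++\sigma+C\delta ,
\]
and Step 2 completes the proof.
\end{proof}

The equation is invariant under $w\mapsto aw+b$ for $a>0$, and Lipschitz functions are dense in $C(\T^n)$. Therefore $\mu$ extends to all $\phi\in C(\T^n)$. Proposition \ref{prop:layer} and the maximum principle yield the following properties.

\begin{enumerate}[(M1)]
\item A bounded solution in $H(\nu,s)$ that is within $\sigma$ of $\phi$ on the boundary is within $\sigma+o(1)$ of $\mu(\nu,s;\phi)$ as $t\to\infty$, uniformly in $y'$. In view of Lemma \ref{lem:slab}, the bounded solution of \eqref{eq:half} is unique.

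\item The map $\phi\mapsto\mu(\nu,s;\phi)$ is $1$-Lipschitz in the supremum norm, takes a value between $\min\phi$ and $\max\phi$, and commutes with $\phi\mapsto a\phi+b$ for $a\ge0$.

\item For $k\in\Z^n$ we have $\mu(\nu,s+k\cdot\nu;\phi)=\mu(\nu,s;\phi)$. For normalized $\phi$ we have $|\mu(\nu,s;\phi)-\mu(\nu,s';\phi)|\le C|s-s'|^\alpha$, as one sees by taking $\psi\equiv s'-s$.
\end{enumerate}

By (M3), $\mu$ does not depend on $s$ if $\nu$ is irrational. If $\nu=k/|k|$ with $k$ primitive, then $\mu$ is continuous in $s$ with period $1/|k|$.

\subsection{Dependence on the Normal}\label{sub:normal}

For the $p$-Laplacian and $F\in C(\T)$, put
\[
m[F]:=\mu(e_n,0;F(y_1)).
\]
The functional $m$ is odd. It can be computed in the half-plane, since the solution depends only on $y_1$ and $y_n$. The $p$-Laplacian is invariant under rigid motions and dilations. So in any half-space, the solution with data $F(l(y))$, where $l$ is affine and non-constant on the boundary, has the limit $m[F]$.

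For the $p$-Laplacian, define $\ov\mu(\nu;\phi)=\mu(\nu,0;\phi)$ if $\nu$ is irrational, and
\[
\ov\mu(\nu;\phi)=m\big[s\mapsto\mu(\nu,s/|k|;\phi)\big]\qquad\text{if $\nu=k/|k|$ with $k$ primitive}.
\]
In both cases $\ov\mu(\nu;\phi)\in I(\nu;\phi)$. The effective data in Theorem \ref{thm:plap} is
\begin{equation}\label{eq:gov}
\ov g(z):=\ov\mu(\nu(z);g(z,\cdot)).
\end{equation}

\begin{lemma}\label{lem:normal}
\begin{enumerate}[(i)]
\item Let $A$ be the $p$-Laplacian, let $\phi$ be normalized, and take parameters for $\nu$ as in \eqref{eq:par}. If $0<|\nu'-\nu|\le\tau/(4R)$, then $I(\nu';\phi)$ lies within $C\delta$ of $\ov\mu(\nu;\phi)$. Consequently $\ov g\in C(\Gamma)$, and $I(z')$ shrinks to $\ov g(z)$ as $z'\to z$ with $\nu(z')\neq\nu(z)$.
\item Let $n=2$, let $A$ be general, and let $\nu$ be rational and $\phi\in C(\T^2)$. As $\nu'\to\nu$ from one side, $I(\nu';\phi)$ shrinks to a single point.
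\end{enumerate}
\end{lemma}

\begin{proof}
By (M2), it is enough to consider normalized $\phi$. Put $f(s)=\mu(\nu,s;\phi)$, and let $w$ be the bounded solution in $H(\nu',s')$ with data $\phi$. If $|\nu'-\nu|\le\tau/(4R)$, then $\p H(\nu',s')$ is a graph over $\nu^\perp$ with slope at most $\tau/(2R)$. Proposition \ref{prop:layer} gives
\begin{equation}\label{eq:second}
|w(y+T\nu)-f(y\cdot\nu)|\le C\delta\qquad\text{for all }y\in\p H(\nu',s').
\end{equation}

(i) If $\nu$ is irrational, then $f$ is constant and we use the maximum principle. If $\nu$ is rational, then $f$ is periodic and $y\mapsto y\cdot\nu$ is a non-constant affine function on $\p H(\nu',s')$. The function $w(\cdot+T\nu)$ is $p$-harmonic in $H(\nu',s')$. By \eqref{eq:second} and (M1), its limit $\mu(\nu',s';\phi)$ is within $C\delta$ of $\ov\mu(\nu;\phi)$. The remaining assertions follow from (M2) and the continuity of $g$.

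(ii) Let $\nu_j\to\nu$ from one side, and write $\nu=\sqrt{1-\e_j^2}\,\nu_j+\e_j\eta_j$, where $\e_j>0$ and $\eta_j\perp\nu_j$ is a unit vector. Then $\eta_j$ tends to a unit vector $\eta\perp\nu$ that depends only on the side. Let $w_j$ be the solution in $H(\nu_j,s_j)$, with $s_j$ arbitrary. Take any $y_j\in\p H(\nu_j,s_j)$ and put $W_j(x)=w_j(y_j+x/\e_j)$.

Along a subsequence, $y_j\cdot\nu\to b$ modulo the period of $f$, and $W_j\to W$ locally uniformly in $H(\nu,0)$. By Lemma \ref{lem:int}, $W$ solves the effective equation. By \eqref{eq:second} and (R2), it has the boundary values $f(b+x\cdot\eta)$.

Apply (M1) to the constant operator $\ov A$, after a rotation and a dilation. It shows that $W$ tends to a constant $\mu_\eta$. Changing $b$ only translates $W$, so neither $\mu_\eta$ nor the speed of convergence depends on $b$. Since the points $y_j$ were arbitrary, we conclude the following. For each $\sigma>0$ there is $T'$ such that, for large $j$, $|w_j-\mu_\eta|\le\sigma$ on the whole line at height $T'/\e_j$. The maximum principle gives $|\mu(\nu_j,s_j;\phi)-\mu_\eta|\le\sigma$.
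\end{proof}

\section{Application to Homogenization of Oscillatory Boundary Data}\label{sec:hom}

\subsection{Boundary Values of Limit Profiles}

\begin{lemma}\label{lem:local}
Suppose that $0\le g\le1$. Let $z\in\Gamma$ and $\nu=\nu(z)$, let $\phi$ be normalized, and take parameters as in \eqref{eq:par}. Assume that, in $B_r(z)$, $\Gamma$ is a graph over $\nu^\perp$ with slope at most $\tau/(2R)$, and that $|g(x,\cdot)-\phi|\le\sigma$ there. If $\e\le r\tau/(8R)$, then
\[
\dist\big(u_\e(x),I(\nu;\phi)\big)\le\sigma+C\delta
\]
for all $x\in\Omega\cap B_{r\tau}(z)$ with $\dist(x,\Gamma)\ge2\e T$.
\end{lemma}

\begin{proof}
Let $x_0\in\Gamma\cap B_{r/2}(z)$. Proposition \ref{prop:layer} applies to $w(y)=u_\e(\e y)$ with $y_0=x_0/\e$. It shows that $u_\e(x_0+\e T\nu)$ is within $\sigma+C\delta$ of the interval $I(\nu;\phi)$. Now apply (R2), from above and from below, in the shifted domain $\Omega+\e T\nu$ and the ball $B_{r/4}(z+\e T\nu)$. The additional error is $C\tau^\alpha=C\delta$.
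\end{proof}

\begin{proposition}\label{prop:limit}
Let $A$ satisfy \eqref{eq:A1}--\eqref{eq:A2}, and make no assumption on the sets $\Gamma_\nu$. Every sequence $\e_j\to0$ has a subsequence along which $u_\e$ converges locally uniformly, and every such limit is a bounded solution of \eqref{eq:Lov}.
\end{proposition}

\begin{proof}
Compactness follows from (R1), and the equation from Lemma \ref{lem:int}. Fix $z\in\Gamma$ and $\eta>0$, and choose a Lipschitz $\phi$ within $\eta$ of $g(z,\cdot)$. Choose a small $a>0$ and $b\in\R$ so that $0\le ag+b\le1$ and $a\phi+b$ is normalized. For small $r$, Lemma \ref{lem:local} applies to $au_\e+b$ with $\sigma=2a\eta$ and $\delta=a\eta$. Let $\e\to0$. By (M2), the cluster values of the limit at $z$ lie within $C\eta$ of $I(z)$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The $p$-Laplacian}

\begin{proof}[Proof of Theorem \ref{thm:plap}]
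Let $u$ be a limit as in Proposition \ref{prop:limit}, and let $z\in\Gamma$. If $\nu=\nu(z)$ is irrational, then $u(x)\to\ov g(z)$ as $x\to z$.

Suppose that $\nu$ is rational, and let $\sigma>0$. By Lemma \ref{lem:normal}(i), there is a ball $B$ centered at $z$ such that $|u-\ov g(z)|\le\sigma$ on $(\Gamma\cap B)\setminus\Gamma_\nu$. By \eqref{eq:piddc} and Lemma \ref{lem:null}, applied to $\pm u$, the same bound holds for the cluster values at $z$. So $u(x)\to\ov g(z)$ in this case too.

Thus $u=\mathcal H\ov g$. Since the limit does not depend on the subsequence, the whole family converges.
\end{proof}

\subsection{Oscillatory Operators}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Proposition \ref{prop:limit}, it is enough to show that two bounded solutions $u,v$ of \eqref{eq:Lov} coincide. We may assume that $u$, $v$ and $g$ take values in $[0,1]$. At every boundary point with irrational normal, $u-v$ tends to $0$.

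\smallskip\noindent{\it Case (a).}
Fix $\delta>0$. The set
\[
K=\{z\in\Gamma:\limsup_{x\to z}(u-v)\ge\delta\}
\]
is compact. It lies in the union of the rational sets $\Gamma_\nu$, so it has zero capacity. Hence there are smooth functions $\zeta_j\ge0$ with $\zeta_j\ge1$ on $K$ and $\zeta_j\to0$ in $W^{1,p}(\R^n)$. Lemma \ref{lem:energy} with $\zeta=\delta+\zeta_j$, together with Poincar\'e's inequality, gives $(u-v-\zeta_j-2\delta)_+\to0$ in $L^p(\Omega)$. Therefore $u\le v+2\delta$. Let $\delta\to0$ and interchange $u$ and $v$.

\smallskip\noindent{\it Case (b).}
We show that $u-v$ also tends to $0$ at a point $z$ with rational normal $\nu$. Lemma \ref{lem:energy} with $\zeta=0$ then gives $u=v$.

Since $\Gamma_\nu$ is finite, the normal stays strictly on one side of $\nu$ along each of the two short arcs of $\Gamma$ issuing from $z$. By Lemma \ref{lem:normal}(ii) and (M2), $I(z')$ shrinks to constants $b_+$ and $b_-$ as $z'\to z$ along these arcs. Let $\mathcal S$ be the class of solutions of the effective equation in $H(\nu,0)$ that take values in $[0,1]$ and equal $b_\pm$ on the two open boundary rays. By (R1) and (R2), the functions $u(z+rx)$ and $v(z+rx)$ converge along subsequences, as $r\to0$, to members of $\mathcal S$. The convergence is uniform up to the boundary on $\{1\le|x|\le2\}$. So it suffices to prove that $\mathcal S$ has only one element.

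Solve the equation in the half-annulus $H(\nu,0)\cap\{1/j<|x|<j\}$ with continuous data in $[0,1]$ chosen as follows. The data equal $1$ on the two arcs, are at least $b_\pm$ on the two segments, and equal $b_\pm$ where $2/j\le|x|\le j/2$. These solutions dominate every member of $\mathcal S$, and a subsequence converges to a member of $\mathcal S$. Thus $\mathcal S$ has a largest element, and similarly a smallest one.

As $\mathcal S$ is invariant under dilations, both extreme elements are functions $W(\vartheta)$ of the polar angle alone. For such a function put $J=\ov A(W'e_\vartheta)\cdot e_\vartheta$. The equation reads
\[
J'=(p-2)\,\ov A(W'e_\vartheta)\cdot e_r .
\]
By \eqref{eq:A1}--\eqref{eq:A2}, $J$ has the sign of $W'$, $|J|$ is comparable to $|W'|^{p-1}$, and $|J'|\le C|J|$. So $J$ either vanishes identically or has a fixed sign, which is determined by $b_+-b_-$. Once the sign is fixed, homogeneity makes the equation linear in $J$. Hence $W'$ is determined up to a positive factor, and the boundary values determine that factor. The two extreme elements therefore coincide. (For jump discontinuities in the case of the $p$-Laplacian, compare \cite{B}.)
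\end{proof}

\subsection{Rate of Convergence}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We may assume that $0\le g\le1$ and that $g$ is $1$-Lipschitz. The Gauss map of $\Gamma$ is bi-Lipschitz. Let $\delta$ be small, and put $\tau=\delta^{1/\alpha}$ and $Q=\tau^{-n-2}$. Let $\rho\le\delta$ be comparable to a fixed power of $\delta$, to be chosen below. All other parameters will also be comparable to fixed powers of $\delta$, and at the end we take $\e=\delta^{N_*}$ with $N_*$ large. It suffices to bound $\|u_\e-\ov u\|_{L^p(\Omega)}$ by $C\delta^{1/p}$.

\step{1}{Good boundary points.}

Call $z\in\Gamma$ \emph{good} if $\nu=\nu(z)$ satisfies
\[
|k-(k\cdot\nu)\nu|\ge\rho\qquad\text{for all }k\in\Z^n\text{ with }0<|k|\le Q .
\]
Every other point lies in one of the balls $B_{C\rho}(z_k)$, $0<|k|\le Q$, where $\nu(z_k)=k/|k|$.

We claim that, for good $z$, the disc of radius $Q/\rho$ in $\nu^\perp$ is $\tau$-dense in $\T^n$. Let $b\ge0$ be a smooth function on $\T^n$ with mean $1$, supported in a given ball of radius $\tau$, such that $|\hat b(k)|\le C(1+\tau|k|)^{-n-1}$. Average $b$ over the cube of side $Q/(n\rho)$ centered at the origin of $\nu^\perp$. Each character with $0<|k|\le Q$ has average $O(1/Q)$. So the average of $b$ is at least
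\[
1-C\tau^{-n}/Q-C\tau^{-n-1}/Q>0,
\]
which proves the claim.

It follows that $\nu$ is $(\tau,L)$-recurrent with $L=2Q/\rho$, and that $\{k\cdot\nu:k\in\Z^n\}$ is $\tau$-dense in $\R$. By (M3), $I(z)$ has length at most $C\delta$.

\step{2}{Comparison on an inner surface.}

Let $T,R$ be given by \eqref{eq:par} for this $L$. Put
\[
r=c\tau/R,\qquad d=r\tau/2,\qquad D=\{x\in\Omega:\dist(x,\Gamma)>d\},
\]
and note that $d\le\rho\tau^2$. Let $x\in\p D$, and suppose that its nearest point $z\in\Gamma$ is good. For large $N_*$, Lemma \ref{lem:local} applies with $\phi=g(z,\cdot)$ and $\sigma=r$. It also applies for all smaller $\e$, and hence to the limit $\ov u$. Therefore
\begin{equation}\label{eq:good}
u_\e(x)\text{ and }\ov u(x)\text{ lie within $C\delta$ of $I(z)$, and so }|u_\e(x)-\ov u(x)|\le C\delta .
\end{equation}

\step{3}{General operators with $p<n$.}

Choose $\rho$ so that $Q^n\rho^{n-p}\le\delta^{N_0+p}$. Let $v$ solve the effective equation in $D$ with $v=u_\e$ on $\p D$. The oscillation of $u_\e$ on balls of radius $d\tau$ centered on $\p D$ is at most $C\delta$. By (R2), $|u_\e-v|\le C\delta$ within distance $d\tau^2$ of $\p D$. Lemma \ref{lem:int}, applied in the rest of $D$, gives $|u_\e-v|\le C\delta$ in all of $D$ if $N_*$ is large.

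Let $\zeta_0$ be the maximum of standard cut-off functions which equal $1$ on the balls $B_{2C\rho}(z_k)$ and are supported in the doubled balls. Then
\[
\|\zeta_0\|^p_{W^{1,p}}\le CQ^n\rho^{n-p}\le C\delta^{N_0+p}.
\]
By \eqref{eq:good}, $|v-\ov u|\le C\delta+\zeta_0$ on $\p D$. Lemma \ref{lem:energy} and Poincar\'e's inequality give $\|v-\ov u\|_{L^p(D)}\le C\delta$. Since $|\Omega\setminus D|\le Cd\le C\delta$, this proves the theorem in this case.

\step{4}{The $p$-Laplacian.}

The directions $\nu(z_k)$ are $(\tau,nQ)$-recurrent. Put $\rho_0=c\tau(nQ)^{-N^3}$, with $N$ as in \eqref{eq:par}. By Lemma \ref{lem:normal}(i) and (M2), $I(z)$ lies within $C\delta$ of $\ov g(z_k)$ whenever $0<|z-z_k|\le\rho_0$. Distinct points $z_k$ are at distance at least $cQ^{-2}$ from each other, so the balls $B_{\rho_0}(z_k)$ around them are disjoint.

Choose $\rho=\rho_0\tau$. By \eqref{eq:good}, both $u_\e$ and $\ov u$ are within $C\delta$ of $\ov g(z_k)$ on
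\[
\p D\cap\{C\rho\le|x-z_k|\le\rho_0/2\}.
\]
Apply (R3) in $D$, centered at the point of $\p D$ nearest to $z_k$. It gives the same bounds on the part in $D$ of a sphere of radius comparable to $\sqrt{\rho\rho_0}$, with an additional error $C\tau^\alpha=C\delta$.

Remove from $D$ the balls bounded by these spheres. On the boundary of the remaining set, $|u_\e-\ov u|\le C\delta$. Both functions are $p$-harmonic, so the same bound holds inside. The rest of $\Omega$ has measure at most $C(d+Q^n\rho_0^n)\le C\delta$, and the proof is finished.
\end{proof}

\subsection{Sharpness and Counterexamples}

From now on $A$ is the $p$-Laplacian.

\begin{lemma}\label{lem:fail}
For each $\sigma>0$ there is $F\in C^\infty(\T)$ with $0\le F\le1$, $F(0)=1$, $F(\frac12)=0$ and $m[F]<\sigma$. If $g(x,y)=F(k\cdot y)$ with $k\in\Z^n\setminus\{0\}$, then $\ov g\equiv m[F]$. Moreover, for every compact $K\subset\Gamma\cap\{k\cdot x=b\}$,
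\[
u_\e\ge\omega_p(K)\qquad\text{whenever }b/\e\in\Z .
\]
\end{lemma}

\begin{proof}
Let $F$ be a bump supported within distance $\rho$ of the integers. By (R3), the solution in the half-plane with data $F$ is at most $C\rho^\alpha$ on the half-circles of radius $\sqrt{\rho/2}$ around the integers. By the maximum principle, the same bound holds outside these half-circles. So $m[F]\le C\rho^\alpha$.

If $\nu$ is not parallel to $k$, then $\mu(\nu,s;F(k\cdot y))=m[F]$ for all $s$. Since $\ov\mu$ is continuous in $\nu$, we get $\ov g\equiv m[F]$. Finally, if $b/\e\in\Z$, the boundary data of $u_\e$ is continuous and at least $1_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Each $\Gamma_\nu$ is a convex subset of a hyperplane orthogonal to $\nu$. Under IDDC, each rational $\Gamma_\nu$ lies in an affine subspace of dimension $n-2$, so it is porous in $\Gamma$. Then \eqref{eq:piddc} holds, and Theorem \ref{thm:plap} applies.

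If IDDC fails, then some rational $\Gamma_\nu$ has nonempty interior in $\Gamma$, so $\omega_p(\Gamma_\nu)(x_0)>0$ for $x_0\in\Omega$. Thus \eqref{eq:piddc} fails. Lemma \ref{lem:fail} with $\sigma=\omega_p(\Gamma_\nu)(x_0)$ shows that the conclusion of Theorem \ref{thm:plap} fails as well.
\end{proof}

For part (ii) we use the following theorem of Wolff \cite{W} (for $p>2$) and Lewis \cite{L} (for $p<2$); see also \cite{LMW}. If $p\neq2$, there is a bounded Lipschitz $p$-harmonic function in the upper half-plane which is $1$-periodic in the horizontal variable, tends to $0$ at infinite height, and has boundary values of nonzero mean.

After changing sign and adding a constant, this gives $\phi\in C(\T)$ with $m[\phi]>0>\int_\T\phi$. By (M2) and Taylor's formula, for small $t>0$ the function $\psi=e^{-t\phi}$ satisfies
\begin{equation}\label{eq:wolff}
0<m[\psi]<1,\qquad \int_\T\psi^{-1}<1 .
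\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\Omega_0\subset\{x_2>1\}$ be a smooth bounded convex domain whose boundary contains $\Sigma=[-1,1]\times\{1\}$ and is strictly convex elsewhere. Fix $x_0\in\Omega_0$. In the first two steps, $\mathcal H$ and $\omega_p$ refer to $\Omega_0$.

\step{1}{Shrinking the support of boundary data.}

Let $a,b\in C(\p\Omega_0)$ with $\spt a\subset\Sigma$. For $g(x,y)=b(x)+a(x)\psi(y_1)$, every interval $I(z)$ is the single point $b(z)+a(z)m[\psi]$. Proposition \ref{prop:limit} gives
\begin{equation}\label{eq:reit}
\mathcal H[b+a\,\psi(qx_1)](x_0)\to\mathcal H[b+a\,m[\psi]](x_0)\qquad\text{as }q\to\infty .
\end{equation}

Now suppose that $0\le a\le1$, and let $\eta>0$. By \eqref{eq:wolff}, there is $l$ with $m[\psi]^l<\eta$ and $(\int_\T\psi^{-1})^l<\eta$. Put $\Psi=\prod_{i=1}^l\psi(q_ix_1)$, and choose $q_1\ll\dots\ll q_l$ one after another. Using \eqref{eq:reit} and ordinary periodic averaging at each choice, we can arrange that
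\[
\mathcal H[a(1-\Psi)](x_0)\ge\mathcal H[a(1-m[\psi]^l)](x_0)-\eta\ge\mathcal Ha(x_0)-2\eta,\qquad\int_\Sigma\Psi^{-1}\le3\eta .
\]
The function $a'=a(1-\Psi)_+$ is supported in $\{\Psi\le1\}$. Hence
\[
0\le a'\le a,\qquad|\spt a'|\le3\eta,\qquad\mathcal Ha'(x_0)\ge\mathcal Ha(x_0)-2\eta .
\]

\step{2}{A compact set of zero length and positive $p$-harmonic measure.}

Start with a nonzero $a_0$ with values in $[0,1]$, supported in the interior of $\Sigma$. Iterating Step 1 with a small summable sequence of numbers $\eta$, we get $a_0\ge a_1\ge\cdots$ with $|\spt a_j|\to0$ and $\mathcal Ha_j(x_0)\ge\sigma$ for some $\sigma>0$.

The compact set $K=\bigcap_j\spt a_j$ has zero length. If $h\ge1_K$ is continuous and $\eta>0$, then $h\ge a_j-\eta$ for large $j$. Therefore $\omega_p(K)(x_0)\ge\sigma$. Take $F$ from Lemma \ref{lem:fail} with $m[F]<\sigma/2$, and put $g(x,y)=F(y_2)$.

\step{3}{Construction of the domain.}

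Let $(s_i,t_i)\times\{1\}$, $i\ge1$, be the gaps of $K$ in the interior of $\Sigma$. Over the $i$-th gap, replace $\Sigma$ by the graph
\[
x_2=1-c_i\exp\Big(-\frac1{(x_1-s_i)(t_i-x_1)}\Big),\qquad c_i>0 .
\]
Let $\Omega_j$ be the domain obtained after the first $j$ replacements, and let $\Omega$ be obtained after all of them. If the $c_i$ decrease fast enough, then $\Omega$ is smooth. Outside $K$, each normal direction occurs at only countably many points, so $\Omega$ satisfies IDDC.

Since $\Omega\supset\Omega_0$, comparison shows that the $p$-harmonic measure of $K$ in $\Omega$ is at least $\sigma$ at $x_0$. By Lemma \ref{lem:fail},
\begin{equation}\label{eq:up}
u_\e(x_0)\ge\sigma\qquad\text{whenever }1/\e\in\Z .
\end{equation}

Now consider \eqref{eq:Le} in $\Omega_j$, with $1/\e\in\Z+\frac12$, and let $u$ be any limit. The data vanishes on the flat part of $\p\Omega_j$, so $u$ vanishes on the interior of that part by (R2). At points whose normal is not $\pm e_2$, $u$ has the boundary value $m[F]$ by Proposition \ref{prop:limit}. Only finitely many boundary points remain. Lemma \ref{lem:null} and the maximum principle give $u\le m[F]$.

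We can therefore choose $\e_j<1/j$ such that the solution in $\Omega_j$ with $\e=\e_j$ is less than $\sigma/2$ at $x_0$. For this fixed $\e_j$ the data is Lipschitz. By \eqref{eq:bdry} and comparison, the solution in $\Omega$ is also less than $\sigma/2$ at $x_0$, provided that $c_{j+1},c_{j+2},\dots$ are small enough. Choosing the $c_j$ and $\e_j$ inductively, we obtain $u_{\e_j}(x_0)<\sigma/2$ for all $j$. Together with \eqref{eq:up}, this shows that $u_\e(x_0)$ has no limit.
\end{proof}

\end{document}
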